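\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\LH}{{}^{\mathrm L}H}
\newcommand{\LT}{{}^{\mathrm L}T}
\newcommand{\Lt}{{}^{\mathrm L}\theta}
\newcommand{\Weil}[1]{\mathrm{W}_{#1}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\spe}{\mathfrak{sp}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Bun}{Bun}
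\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Contragredients of genuine representations\\ over local fields of positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
W.-W.\ Li proved that, for a connected reductive group over a local field of positive characteristic, passing to the contragredient composes the Genestier--Lafforgue parameter with the Chevalley involution. He left open the case of metaplectic coverings. We prove the formula for all Brylinski--Deligne covers of all connected reductive groups over such fields, and more generally for the covers defined by \'etale levels. The involution becomes an explicit isomorphism between two $L$-groups. The local parameters are extracted from Y.\ Zhao's decomposition of genuine cusp forms, relative to a global model of the cover. For tempered representations we also recover the monodromy, and prove the formula for the full $L$-parameter.
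\end{abstract}

{\scriptsize
\begin{tabular}{ll}
\textbf{MSC (2020)} & 11F70; 11R58, 22E50, 22E55\\
\textbf{Keywords} & contragredient, covering group, chtouca, local Langlands parameterization
\end{tabular}}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group over a local field $F$. The local Langlands conjecture assigns a parameter $\phi_\pi$ to each irreducible smooth representation $\pi$ of $G(F)$. Adams--Vogan \cite{AV16} and Prasad \cite{Pra19} predict that the contragredient $\check\pi$ satisfies
\begin{equation}\label{eq:AV}
\phi_{\check\pi}=\Lt\circ\phi_\pi,
\end{equation}
where $\Lt$ is the Chevalley involution of the $L$-group. The main known cases are these.
\begin{itemize}
\item Real groups are treated in \cite{AV16}. Kaletha \cite{Kal13} treats several families of packets, together with their internal structure.
\item For $F$ of characteristic $p$ and arbitrary $G$, Li \cite{Li19} proves \eqref{eq:AV} for the semisimple parameters of Genestier--Lafforgue \cite{GL17}.
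\item Fargues--Scholze \cite[Theorem I.9.6]{FS21} prove it for their semisimple parameters over every non-Archimedean $F$. In characteristic $p$ the two parameterizations agree, by Li-Huerta \cite{LH23}.
\end{itemize}

These results concern linear groups. At the end of the introduction of \cite{Li19}, Li raises the same problem for the central extensions
\[ 1\to A\to\tG\to G(F)\to1 \]
of Brylinski--Deligne \cite{BD01}, where $A$ is a finite cyclic group. If $A$ acts on $\pi$ by a faithful character $\zeta$, it acts on $\check\pi$ by $\zeta^{-1}$. The $L$-group $\LH_\zeta$ of the cover \cite{We18,Zh22} depends on $\zeta$ and need not be a semidirect product. So one must first find the right isomorphism
\[ \Lt:\LH_\zeta\longrightarrow\LH_{\zeta^{-1}}. \]
We define it in \S\ref{sec:Chevalley} and prove \eqref{eq:AV} for all these covers in characteristic $p$, with no restriction on $G$ or on $p$.

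One also needs local parameters. Over a global function field $K$, Zhao \cite{Zh24}, following \cite[\S14]{Laf18} and \cite{GaL18}, decomposes the genuine cusp forms as $\bigoplus_\sigma\mathfrak H_{\zeta,\sigma}$, where $\sigma$ runs over global parameters. For the local theory, \cite{GL17} mentions that covers can be treated by the same method. We do not rely on that remark, and we construct what we need. The construction uses a \emph{global model} of the cover (Definition \ref{def:model}), with $F=K_v$. Every cover has one.

\begin{thm}[Theorem \ref{thm:local}]\label{thm:A}
Let $F$ be a local field of characteristic $p>0$. Let $\tG$ be a Brylinski--Deligne cover of a connected reductive $F$-group, or any cover defined by an \'etale level, and fix a global model. There is a unique map $\pi\mapsto\phi_\pi$ from irreducible genuine representations to semisimple parameters that is given by elements of the Bernstein center and is compatible with the global decomposition. It satisfies $\phi_{\check\pi}=\Lt\circ\phi_\pi$ for every $\pi$.
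\end{thm}

For $A=\{1\}$ this is the main theorem of \cite{Li19}. For tempered representations the semisimplification can be removed.

\begin{thm}[Theorem \ref{thm:tempered}]\label{thm:B}
If $\pi$ is tempered, then $\phi_\pi$ is the semisimplification of a unique bounded parameter $\varphi_\pi:\Weil F\times\SL_2(\CC)\to\LH_\zeta(\CC)$, and $\varphi_{\check\pi}=\Lt\circ\varphi_\pi$.
\end{thm}

The global counterpart is as follows.

\begin{thm}[Theorem \ref{thm:global}]\label{thm:C}
Over any global function field, integration puts $\mathfrak H_{\zeta,\sigma}$ in perfect duality with $\mathfrak H_{\zeta^{-1},\Lt\circ\sigma}$.
\end{thm}

The proof of Theorem \ref{thm:C} follows the plan of \cite{Li19}, which uses the pairing on the cohomology of chtoucas from \cite[Remarque 9.2]{Laf18}. The additional point is Proposition \ref{prop:Verdier}, which identifies Verdier duality on twisted Satake sheaves in terms of $\Lt$. Formal arguments determine it only up to a Galois cocycle with values in the center of the dual group. We show that this cocycle is trivial by looking at highest weights.

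For Theorem \ref{thm:A} we must show that the excursion operators attached to $\Weil F$ belong to the Bernstein center of $\tG$. The same pairing expresses their matrix entries as cup products of two classes with proper supports. We prove that such a product vanishes when the supports are disjoint at $v$. So the operator moves the support of a function only at $v$, and only by a bounded amount. Equivariance at the other places then forces it to be a convolution at $v$. The idea of combining partial Frobenius morphisms with Orgogozo's nearby cycles is due to Genestier--Lafforgue; see also \cite{Sa23,EX24}. Our support argument replaces their restricted chtoucas, so the twisting gerbe never has to be extended across $v$. The use of purity in Theorem \ref{thm:B} is taken from Gan--Harris--Sawin \cite{GHS24}, who treat linear groups.

Let us state the limits of these results.
\begin{itemize}
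\item The theorems hold for each global model, but for nonlinear covers we do not prove that different models give the same map $\pi\mapsto\phi_\pi$. By uniqueness, they apply to any purely local construction having the two properties in Theorem \ref{thm:A}.
\item The monodromy is obtained only for tempered representations. We do not address the internal structure of packets, nor covers in characteristic zero.
\end{itemize}

\subsection*{Organization of this article}
The background on covers is gathered in \S\ref{sec:review}. In \S\ref{sec:statement} we define $\Lt$, state two global theorems, and deduce the local theorems from them. The geometric input from \cite{Laf18,Zh24} is listed in \S\ref{sec:overview}. The two global theorems are proved in \S\ref{sec:duality} and \S\ref{sec:locality}.

\subsection*{Conventions}
We fix a prime $\ell\ne p$ and a square root of $p$ in $\Qlb$. Sheaves and representations have coefficients in $\Qlb$. Whenever unitarity is involved, we use a fixed isomorphism $\Qlb\simeq\CC$ making that square root positive. Functors on sheaves are derived. We write $\Gamma_L$ and $\Weil L$ for the absolute Galois group and the Weil group of $L$. Arithmetic Frobenius has degree $1$. The letter $I$ denotes a finite set, and operations on $I$-tuples are taken componentwise.

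\section{Review of covering groups}\label{sec:review}

\subsection{Genuine representations}
Let $A$ be a finite cyclic group of order prime to $p$, and let $\zeta:A\hookrightarrow\Qlb^\times$. An \emph{\'etale level} on a connected reductive group $G$ is a morphism of pointed higher \'etale stacks $\mu:\mathrm BG\to\mathrm B^4A(1)$; see \cite{De96,Zh22}. Over a local field $F$ it defines a topological central extension $\tG$ of $G(F)$ by $A$. A central extension of $G$ by $\mathbf K_2$ and an integer $n$ with $|\mu_n(F)|=n$ give an \'etale level with $A=\mu_n(F)$, and $\tG$ is then the Brylinski--Deligne cover \cite{Zh22}.

Let $\Pi_\zeta(\tG)$ be the set of classes of irreducible smooth representations on which $A$ acts by $\zeta$. They are admissible \cite{Be84}. A compact open pro-$p$ subgroup $J\subset G(F)$ lifts uniquely to $\tG$. Let $\mathscr H_\zeta(J)$ be the algebra of compactly supported, $J$-bi-invariant, $\zeta^{-1}$-genuine measures on $\tG$. It has a unit $e_J$ and acts on $\pi^J$. The Bernstein center $\mathfrak Z_\zeta$ is the inverse limit of the centers of these algebras.

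An element $z\in\mathfrak Z_\zeta$ acts on $\pi\in\Pi_\zeta(\tG)$ by a scalar $z(\pi)$. Inversion on $\tG$ gives an isomorphism $z\mapsto\check z$ from $\mathfrak Z_\zeta$ to $\mathfrak Z_{\zeta^{-1}}$, and
\begin{equation}\label{eq:zcheck}
\check z(\check\pi)=z(\pi).
\end{equation}

\subsection{\texorpdfstring{$L$}{L}-groups and parameters}\label{sec:Lgroup}
Let $(G,\mu)$ be defined over a local or global field of characteristic $p$, with Galois group $\Gamma$. We use the $L$-group of \cite{Zh22,Zh24}, which is modeled on that of \cite{We18}.

The dual group $H$ is a pinned reductive group over $\Qlb$, with maximal torus $T_H$ and center $Z_H$. The group $\Gamma$ acts on it by pinned automorphisms. The remaining datum is a $\Z$-linear morphism
\[ \nu:X^*(Z_H)\to\mathrm B^2A, \]
in which we include the twist by the gerbe of theta characteristics. Neither $H$ nor $\nu$ depends on $\zeta$.

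The composite $\zeta\circ\nu$ is a gerbe banded by the torsion subgroup of $Z_H$. A geometric base point turns it into an extension $\mathcal E_\zeta$ of $\Gamma$ by $Z_H$. Put
\[ \LH_\zeta=(H\rtimes\mathcal E_\zeta)/Z_H,\qquad \LT_\zeta=(T_H\rtimes\mathcal E_\zeta)/Z_H, \]
with $Z_H$ embedded antidiagonally. These are pro-algebraic groups. The group $\LH_\zeta$ is pulled back from an extension of a finite quotient of $\Gamma$ by $H$, called a \emph{finite form}. The local $L$-group is the restriction of the global one to a decomposition group.

A \emph{semisimple parameter} is a continuous homomorphism from $\Weil F$, or from $\Gamma$ in the global case, to $\LH_\zeta(\Qlb)$ which lies over $\Gamma$ and whose image has reductive Zariski closure. Parameters are taken up to $H$-conjugacy. In the local case, inertia has finite image in any finite form, by Grothendieck's monodromy theorem.

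Let $\sO_{\zeta,I}$ be the algebra of regular functions on $(\LH_\zeta)^I$ that are invariant under left and right translation by the diagonal $H$. We say that a family $c(f,\gamma)$, indexed by $f\in\sO_{\zeta,I}$ and $I$-tuples $\gamma$, satisfies the \emph{excursion relations} if the following hold.
\begin{itemize}
\item It is an algebra homomorphism in $f$, and equals $f(\gamma)$ when $f$ comes from $\Gamma^I$.
\item It is compatible with maps of finite sets $I\to I'$.
\item $c(\tilde f,(\gamma,\gamma',\gamma''))=c(f,\gamma\gamma'^{-1}\gamma'')$, where $\tilde f(g,g',g'')=f(gg'^{-1}g'')$.
\end{itemize}

\begin{proposition}[{\cite[Proposition 11.7]{Laf18}; see \cite[\S1]{GL17} for Weil groups}]\label{prop:pseudo}
A family of scalars which is continuous in $\gamma$ and satisfies the excursion relations has the form $c(f,\gamma)=f(\phi(\gamma))$ for a unique semisimple parameter $\phi$.
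\end{proposition}

Semisimplifying a homomorphism $\phi$ does not change the numbers $f(\phi(\gamma))$.

\subsection{Global models}

\begin{definition}\label{def:model}
A \emph{global model} of $(G,\mu)$ over $F$ consists of a global field $K$, a place $v$ with $K_v=F$, and a descent of $(G,\mu)$ to $K$, such that
\begin{enumerate}
\item[(i)] the residue field of $v$ is the field of constants of $K$;
\item[(ii)] $G(K)$ is dense in $G(F)$;
\item[(iii)] $\ker^1(K,G)$ is trivial.
\end{enumerate}
\end{definition}

\begin{lemma}
Global models exist.
\end{lemma}
\begin{proof}
By the standard globalization in \cite[\S3.4]{Li19}, $G$ descends to some $K$ with $K_v=F$, such that the splitting field of its root datum has a single place above $v$. Let $K^h\subset F$ be the henselization of $K$. We will enlarge $K$ inside $K^h$, which preserves this property. Condition (i) holds once $K$ is large enough.

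The set $\ker^1(K,G)$ is dual to $\ker^1(K,Z_{\hat G})$; see \cite[\S12]{Laf18}. By Chebotarev's theorem, a class in the latter group is inflated from the Galois group of the splitting field. That group is the decomposition group at $v$, so the class vanishes. This gives (iii).

The fields $K^h$ and $F$ have the same Galois group. The cohomology of $\mathrm BG$ with coefficients in $A(1)$ is unchanged by extensions of separably closed fields. Hence $\mu$ descends to $K^h$, and then to a finite extension of $K$.

The variety of maximal tori of $G$ is rational, and $G$ is birational to the universal torus over it \cite[XIV, \S6]{SGA3}. Every torus is the quotient of an induced torus by a subtorus. So some nonempty open subset of an affine space has a smooth $K$-morphism to $G$. It follows that the closure of $G(K)$ in $G(F)$ is open. Now $G(F)$ is compactly generated, and $G(K^h)$ is dense in it. Adjoining the coordinates of finitely many points of $G(K^h)$ therefore gives (ii).
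\end{proof}

\subsection{Cusp forms}
Let $(G,\mu)$ be defined over a global field $K$ of characteristic $p$, with ad\`eles $\A$. The cover $\tG_\A$ of $G(\A)$ splits canonically over $G(K)$. Fix a lattice $\Xi$ as in \cite{Zh24}: it comes from the center of $\tG_\A$, and its image is cocompact in $Z_G(K)\backslash Z_G(\A)$. When working with a global model, we choose $\Xi$ to be supported at one place $u\ne v$.

Let $\cA_\zeta$ be the space of compactly supported, locally constant, $\zeta$-genuine functions on $G(K)\backslash\tG_\A/\Xi$. If $\ker^1(K,G)$ is nontrivial, take the sum over the corresponding inner forms. The subspace $\cA_\zeta^\cusp$ of cusp forms is admissible and semisimple. Integration of products gives an invariant pairing
\[ \pair{\cdot,\cdot}:\cA_{\zeta^{-1}}\otimes\cA_\zeta\to\Qlb. \]
Complex conjugation shows that it is nondegenerate, also on cusp forms.

We need the usual Poincar\'e series, as in \cite[\S1]{GL17}. For a finite set $R$ of places, write $\tG_R$ for the cover of $\prod_{x\in R}G(K_x)$.

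\begin{lemma}\label{lem:Poincare}
Fix a global model. Let $u\notin R$, and let $C\subset\tG_R$ be compact. There is a $\tG_R$-equivariant map $P:C_c^\infty(\tG_R)_\zeta\to\cA_\zeta^\cusp$ which is an isometry on the functions supported in $C$. In particular, $\mathscr H_\zeta(J)$ acts faithfully on $(\cA_\zeta^\cusp)^J$.
\end{lemma}
\begin{proof}
Choose a place $w\notin R\cup\{u\}$ at which $(G,\mu)$ is unramified. Inflate a cuspidal character of the finite reductive group at $w$ to $G(\mathfrak o_w)$. Extend it to a genuine function $\varphi_w$ supported on $A\times G(\mathfrak o_w)$. Its integral over any coset of the unipotent radical of a proper parabolic subgroup is zero.

At the remaining places, take the genuine function $\varphi'$ attached to a small compact open subgroup $J'$. Let $P\varphi$ be the sum of the translates of $\varphi\otimes\varphi_w\otimes\varphi'$ by $G(K)\times\Xi$. This is a cusp form because of $\varphi_w$. The group $G(K)\times\Xi$ is discrete in $G(\A)$. So for small $J'$ the translates of $C\,G(\mathfrak o_w)J'$ are disjoint modulo $A$, and a multiple of $P$ is isometric as required.

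For the last assertion, let $\varphi$ be the genuine function attached to $J$. If $z\ne0$, then $z\varphi\ne0$, and $zP\varphi=P(z\varphi)\ne0$ when $C$ is large.
\end{proof}

\section{Statement of the results}\label{sec:statement}

\subsection{The Chevalley isomorphism}\label{sec:Chevalley}
Let $\theta$ be the pinned automorphism of $H$ acting on $T_H$ by $t\mapsto w_0(t^{-1})$, where $w_0$ is the longest Weyl element. It commutes with $\Gamma$ and inverts $Z_H$.

The gerbe $\zeta^{-1}\circ\nu$ is the push-out of $\zeta\circ\nu$ along inversion. Matching base points, we get an isomorphism $\iota:\mathcal E_\zeta\to\mathcal E_{\zeta^{-1}}$ over $\Gamma$ which also inverts $Z_H$.

\begin{definition}
The \emph{Chevalley isomorphism} is
\[ \Lt:\LH_\zeta\to\LH_{\zeta^{-1}},\qquad h\,e\mapsto\theta(h)\,\iota(e)\quad(h\in H,\ e\in\mathcal E_\zeta). \]
\end{definition}

The choice of base points changes $\Lt$ only by conjugation by $Z_H$. The construction commutes with localization, and for the trivial cover it gives the usual involution.

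For a representation $W$ of $(\LH_\zeta)^I$, let $W^\dagger$ be its dual, transported to $(\LH_{\zeta^{-1}})^I$ by $\Lt$. For $f\in\sO_{\zeta,I}$, define $f^\dagger\in\sO_{\zeta^{-1},I}$ by
\[ f^\dagger(\Lt(g))=f(g^{-1}). \]

\subsection{The global statements}
Zhao \cite[Theorem A and its proof]{Zh24} constructs excursion operators $S_{f,\gamma}$ on $\cA_\zeta^\cusp$, for $f\in\sO_{\zeta,I}$ and $\gamma\in\Gamma_K^I$. They commute with each other and with $\tG_\A$, are continuous in $\gamma$, and satisfy the excursion relations. This gives a decomposition
\[ \cA_\zeta^\cusp=\bigoplus_\sigma\mathfrak H_{\zeta,\sigma} \]
over semisimple global parameters, where $S_{f,\gamma}$ has the single eigenvalue $f(\sigma(\gamma))$ on $\mathfrak H_{\zeta,\sigma}$. At unramified places it is compatible with the Satake isomorphism.

\begin{theorem}\label{thm:global}
For $h'\in\cA_{\zeta^{-1}}^\cusp$ and $h\in\cA_\zeta^\cusp$, we have
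\begin{equation}\label{eq:transpose}
\pair{h',S_{f,\gamma}h}=\pair{S_{f^\dagger,\gamma^{-1}}h',h}.
\end{equation}
The space $\mathfrak H_{\zeta^{-1},\sigma'}$ is orthogonal to $\mathfrak H_{\zeta,\sigma}$ unless $\sigma'=\Lt\circ\sigma$. In that case the pairing identifies it with the contragredient of $\mathfrak H_{\zeta,\sigma}$.
\end{theorem}

For the rest of \S\ref{sec:statement}, fix a global model and a place of $\overline K$ above $v$, so that $\Weil F\subset\Weil K$.

\begin{theorem}\label{thm:center}
For $f\in\sO_{\zeta,I}$ and $\gamma\in\Weil F^I$, there is a unique $z_{f,\gamma}\in\mathfrak Z_\zeta$ which acts on $\cA_\zeta^\cusp$ as $S_{f,\gamma}$. The support of $z_{f,\gamma}e_J$ lies in a compact set that depends only on $f$, $J$ and the degrees of the $\gamma_i$.
\end{theorem}

These theorems are proved in \S\ref{sec:transposes} and \S\ref{sec:end}.

\subsection{The local statement}

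\begin{theorem}\label{thm:local}
For each $\zeta$ there is a unique map $\pi\mapsto\phi_\pi$ from $\Pi_\zeta(\tG)$ to semisimple parameters with the following properties.
\begin{enumerate}
\item[(a)] For all $f\in\sO_{\zeta,I}$ and $\gamma\in\Weil F^I$, the function $\pi\mapsto f(\phi_\pi(\gamma))$ is given by an element of $\mathfrak Z_\zeta$.
\item[(b)] If $\pi$ is the component at $v$ of an irreducible subrepresentation of $\mathfrak H_{\zeta,\sigma}$, then $\phi_\pi=(\sigma|_{\Weil F})^\sss$.
\end{enumerate}
These maps satisfy $\phi_{\check\pi}=\Lt\circ\phi_\pi$ for all $\pi\in\Pi_\zeta(\tG)$.
\end{theorem}

\subsection{From global to local}

\begin{proof}[Proof of Theorem \ref{thm:local}, granting Theorems \ref{thm:global} and \ref{thm:center}]
\emph{Step 1: existence.} By Lemma \ref{lem:Poincare}, $\mathfrak Z_\zeta$ acts faithfully on cusp forms. So the $z_{f,\gamma}$ satisfy the excursion relations.

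Fix $f$, $J$ and the degrees of the $\gamma_i$. Then the $z_{f,\gamma}e_J$ lie in a finite-dimensional subspace of $\mathscr H_\zeta(J)$. By the proof of Lemma \ref{lem:Poincare}, there is a single cusp form $h$ such that $z\mapsto zh$ is injective on this subspace. Since $S_{f,\gamma}h$ is continuous in $\gamma$, so is $z_{f,\gamma}e_J$.

For each $\pi$, Proposition \ref{prop:pseudo} now gives a parameter $\phi_\pi$ with
\[ f(\phi_\pi(\gamma))=z_{f,\gamma}(\pi). \]
This is (a). In the situation of (b), $S_{f,\gamma}$ acts on the subrepresentation by the scalar $z_{f,\gamma}(\pi)$. That scalar must be $f(\sigma(\gamma))$, which proves (b).

\emph{Step 2: uniqueness.} Property (b) prescribes the action of the element in (a) on each irreducible subrepresentation of each $\mathfrak H_{\zeta,\sigma}$. These span $\cA_\zeta^\cusp$, so the element is $z_{f,\gamma}$.

\emph{Step 3: contragredients.} The transpose of $z\in\mathfrak Z_\zeta$ on cusp forms is $\check z$. Thus \eqref{eq:transpose} gives the identity
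\[ \check z_{f,\gamma}=z_{f^\dagger,\gamma^{-1}} \]
in $\mathfrak Z_{\zeta^{-1}}$. Evaluating at $\check\pi$ and using \eqref{eq:zcheck}, we find
\[ f^\dagger\bigl(\phi_{\check\pi}(\gamma^{-1})\bigr)=z_{f,\gamma}(\pi)=f(\phi_\pi(\gamma))=f^\dagger\bigl(\Lt\circ\phi_\pi(\gamma^{-1})\bigr). \]
The map $f\mapsto f^\dagger$ is bijective, so Proposition \ref{prop:pseudo} gives $\phi_{\check\pi}=\Lt\circ\phi_\pi$.
\end{proof}

\subsection{Tempered representations and monodromy}
We call $\pi$ \emph{tempered} if it is unitary and weakly contained in $L^2(\tG)$. Fix a finite form $\mathbf H$ of the global $L$-group, viewed over $\CC$. A \emph{bounded parameter} is a homomorphism $\varphi:\Weil F\times\SL_2(\CC)\to\mathbf H$ over the finite Galois group which is smooth on $\Weil F$, algebraic on $\SL_2(\CC)$, and has $\varphi(\Weil F)$ relatively compact. Put
\[ \varphi^\sss(w)=\varphi\bigl(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2})\bigr). \]

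\begin{theorem}\label{thm:tempered}
Let $\pi\in\Pi_\zeta(\tG)$ be tempered. Up to $H$-conjugacy there is a unique bounded parameter $\varphi_\pi$ with $\varphi_\pi^\sss=\phi_\pi$. Moreover $\varphi_{\check\pi}=\Lt\circ\varphi_\pi$.
\end{theorem}
\begin{proof}
The polar decomposition of $\varphi^\sss$ recovers $\varphi|_{\Weil F}$ and the restriction of $\varphi$ to the diagonal torus. Two homomorphisms from $\SL_2$ to the centralizer of $\varphi(\Weil F)$ in $H$ which agree on that torus are conjugate, by the theorem of Malcev and Kostant. This proves uniqueness. The last assertion follows from uniqueness and Theorem \ref{thm:local}. It remains to prove existence.

\emph{Step 1: approximation.} Choose a place $x\ne u,v$ where $G$ is split and all data are unramified. Let $\pi_x$ be the spherical constituent of a unitary unramified genuine principal series at $x$. It is tempered. Its Satake parameter has eigenvalues of absolute value $1$ in a fixed faithful representation $\rho$ of $\mathbf H$.

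By Lemma \ref{lem:Poincare} with $R=\{v,x\}$, the representation $L^2(\tG_R)_\zeta$ is weakly contained in the cuspidal spectrum. Hence $\pi\otimes\pi_x$ is a limit, in the Fell topology, of local components $\pi_j\otimes\pi_{x,j}$ of irreducible representations $\Pi_j\subset\mathfrak H_{\zeta,\sigma_j}$. Choose $J$ with $\pi^J\ne0$. For large $j$, we have $\pi_j^J\ne0$ and $\pi_{x,j}$ is spherical. Convergence of matrix coefficients gives $z(\pi_j)\to z(\pi)$ for all $z\in\mathfrak Z_\zeta$. The Satake parameters at $x$ converge for the same reason.

\emph{Step 2: weights.} By \cite[Th\'eor\`eme VII.6]{LafL02}, an irreducible lisse sheaf on a curve is pure of some real weight for our isomorphism $\Qlb\simeq\CC$. The weights of $\sigma_j$ therefore grade every representation of $\mathbf H$, compatibly with tensor products. We get a semisimple element $\omega_j\in\operatorname{Lie}H$ with real eigenvalues, centralizing $\sigma_j$, such that $\sigma_j|\cdot|^{-\omega_j}$ is pure of weight $0$.

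Apply Deligne's theorem on the weights of local monodromy \cite[Th\'eor\`eme 1.8.4]{De80}, and the Jacobson--Morozov theorem in the centralizer of $\omega_j$. With Theorem \ref{thm:local}(b), this gives
\[ \phi_{\pi_j}=\varphi_j^\sss\,|\cdot|^{\omega_j} \]
for a bounded parameter $\varphi_j$ centralizing $\omega_j$. By Step 1, the eigenvalues of $\rho\sigma_j(\Frob_x)$ tend to the unit circle. So the eigenvalues of $\omega_j$ in $\rho$ tend to $0$.

\emph{Step 3: inertia.} For $\gamma$ in the inertia group, consider the function $\pi'\mapsto\operatorname{tr}\rho\phi_{\pi'}(\gamma)$ on the irreducible $\pi'$ with $\pi'^J\ne0$. By Theorem \ref{thm:center}, these functions span a finite-dimensional space. They are thus determined by their values at finitely many $\pi'$.

Choose an open subgroup $I'$ of inertia, normal in $\Weil F$, on which the parameters of those $\pi'$ are trivial. Then $\operatorname{tr}\rho\phi_{\pi_j}(\gamma)=\dim\rho$ for all $\gamma\in I'$. As $\phi_{\pi_j}(\gamma)$ has finite order, every $\varphi_j$ is trivial on $I'$.

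\emph{Step 4: the limit.} After conjugation by $H$, both $\varphi_j(\Weil F\times\mathrm{SU}(2))$ and $\exp(i\mathbb R\omega_j)$ lie in a fixed maximal compact subgroup $\mathbf K\subset\mathbf H$. Then $\omega_j\to0$.

The continuous homomorphisms $\Weil F/I'\times\mathrm{SU}(2)\to\mathbf K$ form a compact space. Indeed $\Weil F/I'$ is finitely generated, and there are finitely many conjugacy classes of homomorphisms $\mathrm{SU}(2)\to\mathbf K$. So a subsequence of the $\varphi_j$ tends to a bounded parameter $\varphi$, and
\[ f(\varphi^\sss(\gamma))=\lim_j z_{f,\gamma}(\pi_j)=f(\phi_\pi(\gamma)). \]
Proposition \ref{prop:pseudo} gives $\varphi^\sss=\phi_\pi$.
\end{proof}

\section{Overview of the parameterization of genuine cusp forms}\label{sec:overview}

This section records the parts of the construction of \cite{Laf18,Zh24} that we use. We follow the corrected version of \cite{Zh24}. Let $K$ be the function field of a smooth, proper, geometrically connected curve $X$ over $k=\mathbb F_q$, and put $\overline\eta=\Spec\overline K$. Extend $G$ to a parahoric group scheme over $X$. Let $U\subset X$ be a dense open subset over which $G$ is reductive and $\mu$ is defined. We shrink $U$ as needed.

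\subsection{Twisted Satake sheaves}
The level $\mu$ defines an $A$-gerbe $\mathcal G$ on the local Hecke stack. Let $\mathsf{Sat}_\zeta$ be the category of $(\mathcal G,\zeta)$-twisted complexes on this stack whose pull-back to $\Gr$ is perverse and universally locally acyclic relative to $U$. The lattice $X^*(T_H)$ is a sublattice of the coweights of $G$. We need two facts from \cite[Theorem B and its construction]{Zh24}.
\begin{enumerate}
\item[(S1)] There is a tensor equivalence $W\mapsto\cS_{\zeta,W}$ onto $\mathsf{Sat}_\zeta$, from the continuous representations of $\LH_\zeta$ which are algebraic on $H$ and unramified over $U$. It is linear over the lisse sheaves on $U$, and is \'etale local on $U$. Highest weight $\lambda$ corresponds to the twisted intersection complex of $\Gr^{\le\lambda}$. The commutativity constraint is that of fusion, modified by signs which depend only on highest weights and are the same for $\zeta$ and $\zeta^{-1}$.
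\item[(S2)] Restriction to $\LT_\zeta$ corresponds to the normalized constant term, followed by the equivalence for the torus. The $\lambda$-component of the constant term is the compactly supported cohomology of the semi-infinite orbit of $t^\lambda$, shifted and twisted by $[d](d/2)$, where $d=\pair{2\rho_G,\lambda}$. The equivalence for the torus is induced by isomorphisms of $A$-gerbes $\mathcal G|_{t^\lambda}\simeq\nu(\lambda)$, monoidal in $\lambda$, which do not involve $\zeta$.
\end{enumerate}
For an algebraic representation $W$ of $(\LH_\zeta)^I$ and an ordered partition of $I$, twisted exterior products and convolution give a sheaf on the iterated Hecke stack. We denote it again by $\cS_{\zeta,W}$.

\subsection{Chtoucas and their cohomology}\label{sec:cohomology}
Let $N\subset X$ be a sufficiently large level, with level subgroup $J_N$. Let $\Cht_{N,I}$ be the stack of chtoucas with paws in $(X\smallsetminus N)^I$, iterated according to the partition. It maps to the local Hecke stack by a morphism $\epsilon$. On bounded parts, and after truncating the arc group, $\epsilon$ is smooth of the same relative dimension as the projection from $\Gr$.

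The level $\mu$ also defines an $A$-gerbe $\mathcal G_{\Bun}$ on $\Bun_{G,N}$. The gerbe $\epsilon^*\mathcal G$ is the difference between $\mathcal G_{\Bun}$ and its Frobenius pull-back, so it is canonically trivial. Therefore $\cF_{\zeta,W}=\epsilon^*\cS_{\zeta,W}$ is an ordinary complex. The maps that coarsen the partition are proper on its support, and the $\cF_{\zeta,W}$ correspond under direct image.

Let $\cH_{\zeta,W}$ be the compactly supported direct image of $\cF_{\zeta,W}$ in degree $0$, from $\Cht_{N,I}/\Xi$ to $(X\smallsetminus N)^I$. It is defined as a colimit over quasi-compact open substacks. It has the following properties.
\begin{enumerate}
\item[(C1)] It is functorial in $W$ and compatible with coalescence of paws. For trivial $W$, it is constant with fiber $\cA_\zeta^{J_N}$.
\item[(C2)] For $i\in I$, the partial Frobenius
\[ \Frob_i:\Cht_{N,I}^{(\{i\},I\smallsetminus\{i\})}\to\Cht_{N,I}^{(I\smallsetminus\{i\},\{i\})} \]
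is a universal homeomorphism, and $\Frob_i^*\cF_{\zeta,W}\simeq\cF_{\zeta,W}$. This isomorphism is built from the Frobenius isomorphism of the $i$-th Satake factor and an isomorphism between trivializations of $A$-gerbes. It induces commuting isomorphisms $\Frob_i^*\cH_{\zeta,W}\simeq\cH_{\zeta,W}$.
\item[(C3)] As $N$ varies, the $\cF_{\zeta,W}$ are equivariant under translation by $\tG_\A$, at places avoided by the paws. This is compatible with (C1) and (C2).
\end{enumerate}
Let us recall where (C3) comes from. Regluing a torsor by $g\in G(\A)$ at places of $N$ does not change it outside $N$, so regluing commutes with $\epsilon$. It multiplies $\mathcal G_{\Bun}$ by a gerbe pulled back from $\Spec k$. The trivialization of $\epsilon^*\mathcal G$ therefore changes by the Frobenius trace of that gerbe. This trace is a constant $A$-torsor, namely the fiber of $\tG_\A$ over $g$.

\subsection{Excursion operators}\label{sec:excursion}
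Every $f\in\sO_{\zeta,I}$ can be written $f(g)=\pair{\xi,gx}$, where $x\in W$ and $\xi\in W^\vee$ are invariant under the diagonal $H$. By (C1), these vectors give creation and annihilation maps
\[ \mathcal C^\sharp_x:\cA_\zeta^{J_N}\to(\cH_{\zeta,W})_{\Delta(\overline\eta)},\qquad
\mathcal C^\flat_\xi:(\cH_{\zeta,W})_{\Delta(\overline\eta)}\to\cA_\zeta^{J_N}. \]

Consider the normal integral scheme
\[ Y=\Spec\bigl(\overline K\otimes_{\overline k}\cdots\otimes_{\overline k}\overline K\bigr) \]
over $X^I$, with one factor for each $i\in I$. For $\gamma\in\Weil K$, the automorphism $\gamma\circ\Frob^{-\deg\gamma}$ of $\overline K$ is $\overline k$-linear. In this way $\Weil K^I$ acts on $Y$. By (C2), the pull-back of $\cH_{\zeta,W}$ to $Y$ is equivariant.

Let $y_1\in Y(\overline K)$ be the diagonal point, and put $y_\gamma=\gamma y_1$. If $\deg\gamma=n\in\Z_{\ge0}^I$, then $y_\gamma$ lies over $\prod_i\Frob_i^{n_i}(\Delta(\overline\eta))$. The map $a\mapsto\gamma a$, from the stalk at $y_1$ to the stalk at $y_\gamma$, is then the transport along the partial Frobenius morphisms.

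Choose a geometric generic point of $Y$, with specializations $\spe_1$ and $\spe_\gamma$ in $Y$ to $y_1$ and $y_\gamma$. The definition of the excursion operator says that, for a cusp form $h$, there is a class $a$ at $y_1$ with
\begin{equation}\label{eq:excursion}
\spe_1^*a=\spe_\gamma^*(\gamma\,\mathcal C_x^\sharp h),\qquad S_{f,\gamma}h=\mathcal C^\flat_\xi a.
\end{equation}
In the language of \cite[\S\S8--9]{Laf18}, choosing $\spe_\gamma$ means lifting $\gamma$ to the group $\mathrm{FWeil}$. By Drinfeld's lemma the result does not depend on the lift, so \eqref{eq:excursion} holds for all such choices.

\section{Duality for twisted sheaves}\label{sec:duality}

\subsection{Verdier duality and the Chevalley isomorphism}
Write $\DD$ for Verdier duality on $\Gr$ relative to the paws. It exchanges the twists by $\zeta$ and $\zeta^{-1}$, and it preserves the Satake categories \cite[\S1.6]{Zh24}.

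\begin{proposition}\label{prop:Verdier}
There are isomorphisms $\DD\cS_{\zeta,W}\simeq\cS_{\zeta^{-1},W^\dagger}$ which are natural in $W$ and compatible with coalescence and with change of partition. When $H^I$ acts trivially on $W$, they are the evident ones.
\end{proposition}
\begin{proof}
Let $n_0\in H$ be the Tits representative of $w_0$, which is fixed by $\Gamma_K$. We may replace $\Lt$ by $\operatorname{Ad}(n_0)\circ\Lt$. On $\LT_\zeta$ this map is $te\mapsto t^{-1}\iota(e)$. So the weight spaces satisfy
\begin{equation}\label{eq:weights}
(W^\dagger)^\lambda=(W^\lambda)^\vee
\end{equation}
as twisted local systems, compatibly with tensor products.

Suppose first that $|I|=1$. On universally locally acyclic complexes, $\DD$ commutes with base change, exterior products and proper direct images. Hence it is a tensor functor for fusion. It preserves supports, so it also respects the signs in (S1). The formula
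\[ \DD\cS_{\zeta,W}=\cS_{\zeta^{-1},(\mathsf aW)^\dagger} \]
thus defines a tensor autoequivalence $\mathsf a$. It is the identity on lisse sheaves on $U$, and it preserves highest weights. We must show that $\mathsf a$ is isomorphic to the identity, compatibly with this trivialization on lisse sheaves.

Let $\Gamma^{\mathrm{alg}}$ be the Tannakian group of the lisse sheaves on $U$. The Tannakian group of $\mathsf{Sat}_\zeta$ is the extension of $\Gamma^{\mathrm{alg}}$ by $H$ induced by the $L$-group. So $\mathsf a$ is the pull-back by an automorphism $a$ of this extension which is the identity on $\Gamma^{\mathrm{alg}}$. It is inner on $H$, since it preserves highest weights. After conjugating by $H$, we may assume that $a|_H$ is the identity. Then
\[ a(g)=c(\overline g)\,g \]
for a cocycle $c:\Gamma^{\mathrm{alg}}\to Z_H$. We claim that $c$ is a coboundary.

Work \'etale locally on $U$. Let $\lambda\in X^*(T_H)$ be dominant, and let $\cS\in\mathsf{Sat}_\zeta$ be supported on $\Gr^{\le\lambda}$. On the smooth stratum $\Gr^\lambda$, of relative dimension $d$, we have $\cS=\mathcal L[d](d/2)$ for a twisted local system $\mathcal L$. There $\DD\cS=\mathcal L^\vee[d](d/2)$. The semi-infinite orbit of $t^\lambda$ meets $\Gr^{\le\lambda}$ in an affine space of dimension $d$, which is open in $\Gr^\lambda$. Consequently the $\lambda$-components of the constant terms of $\cS$ and $\DD\cS$ are $\mathcal L|_{t^\lambda}$ and its dual. By (S2) and \eqref{eq:weights}, we obtain canonical isomorphisms
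\begin{equation}\label{eq:highest}
(\mathsf aW)^\lambda\simeq W^\lambda\quad\text{whenever all weights of $W$ are $\le\lambda$.}
\end{equation}
The convolution map of $\Gr^{\le\lambda}$ and $\Gr^{\le\lambda'}$ is an isomorphism over $\Gr^{\lambda+\lambda'}$. So \eqref{eq:highest} is compatible with tensor products, once the Koszul signs are absorbed by a sign depending only on $d$.

On geometric fibers, $\mathsf aW=W$ as representations of $H$. There \eqref{eq:highest} is multiplication by a scalar, which is multiplicative in $\lambda$. It therefore equals $\lambda(s)$ for some $s\in T_H$. The isomorphisms \eqref{eq:highest} are canonical, hence Galois equivariant. This means that $c(\gamma)=\gamma(s)s^{-1}$.

The image of $s$ in $T_H/Z_H$ is then fixed by Galois. The fixed subgroup of $T_H/Z_H$ is connected, because Galois permutes the simple roots. So it is the image of $T_H^{\Gamma_K}$, and we may take $s\in Z_H$. This proves the claim. Thus $a$ is conjugation by an element of $H$, which settles the case $|I|=1$.

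For general $I$, an irreducible $W$ is an exterior tensor product. We take the twisted exterior product of the isomorphisms just found, and then the direct image for coarser partitions. We extend to all $W$ by isotypic decomposition. Compatibility with coalescence holds because the isomorphism for $|I|=1$ is one of tensor functors.
\end{proof}

\subsection{The pairing on cohomology}
Pull back Proposition \ref{prop:Verdier} by $\epsilon$. The relative dimensions in \S\ref{sec:cohomology} agree, so we get a morphism
\[ \cF_{\zeta^{-1},W^\dagger}\otimes\cF_{\zeta,W}\to\Omega, \]
where $\Omega$ is the dualizing complex relative to the paws. Take the cup product, apply the trace map, and multiply by the volume of $J_N$. The result is a morphism of sheaves on $(X\smallsetminus N)^I$,
\begin{equation}\label{eq:pairing}
\pair{\cdot,\cdot}:\cH_{\zeta^{-1},W^\dagger}\otimes\cH_{\zeta,W}\to\Qlb.
\end{equation}
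In particular it commutes with specialization.

\begin{proposition}\label{prop:pairing}
The pairing \eqref{eq:pairing} has the following properties.
\begin{enumerate}
\item[(i)] At $\Delta(\overline\eta)$ we have $\pair{\mathcal C^\sharp_\xi h',a}=\pair{h',\mathcal C^\flat_\xi a}$ and $\pair{a',\mathcal C^\sharp_xh}=\pair{\mathcal C^\flat_xa',h}$.
\item[(ii)] It is compatible with change of level and invariant under $\tG_\A$.
\item[(iii)] It is invariant under the partial Frobenius morphisms.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:Verdier}, the pairing is natural in $W$ and compatible with coalescence. If $H^I$ acts trivially on $W$, it is the tensor product of the integration pairing with the evaluation on $W^\vee\otimes W$. Restrict to the diagonal, and apply naturality to the inclusion of the $H$-invariants and the projection to the $H$-coinvariants. This gives (i).

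In (C3) the two sheaves change by the same $A$-torsor, through $\zeta^{-1}$ and $\zeta$. The changes cancel in the tensor product. Raising the level multiplies the trace by the degree of the covering, which the volume factor compensates. This gives (ii).

In (C2), the isomorphism between trivializations of $A$-gerbes cancels for the same reason. The Frobenius isomorphism commutes with every morphism of complexes, in particular with the pairing of the two $i$-th Satake factors. Hence the morphism to $\Omega$ intertwines (C2) with the isomorphism $\Frob_i^*\Omega\simeq\Omega$ induced by Frobenius on the $i$-th factor of the Hecke stack. It remains to see that this last isomorphism respects the trace maps. That assertion does not involve the cover, and it is established in \cite[\S5.2]{Li19}.
\end{proof}

\subsection{Transposes}\label{sec:transposes}
Fix $W$, $x$, $\xi$ and $f$ as in \S\ref{sec:excursion}. Let $\alpha,\beta\in\Weil K^I$. Choose specializations $\spe_\alpha$ and $\spe_\beta$ from one geometric generic point of $Y$ to $y_\alpha$ and $y_\beta$. For $h'\in\cA_{\zeta^{-1}}$ and $h\in\cA_\zeta$, not necessarily cuspidal, put
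\begin{equation}\label{eq:B}
\mathfrak B(h',h)=\bigl\langle\spe_\beta^*(\beta\,\mathcal C^\sharp_\xi h'),\ \spe_\alpha^*(\alpha\,\mathcal C^\sharp_xh)\bigr\rangle.
\end{equation}
By Proposition \ref{prop:pairing}(ii), this is independent of the level and invariant under $\tG_\A$.

\begin{lemma}\label{lem:B}
If $h$ is cuspidal, then $\mathfrak B(h',h)=\pair{h',S_{f,\beta^{-1}\alpha}h}$. If $h'$ is cuspidal, then $\mathfrak B(h',h)=\pair{S_{f^\dagger,\alpha^{-1}\beta}h',h}$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:pairing}(iii), the pairing on $Y$ is invariant under $\Weil K^I$. For the first formula we may therefore assume $\beta=1$. With $a$ as in \eqref{eq:excursion},
\[ \mathfrak B(h',h)=\pair{\mathcal C^\sharp_\xi h',a}=\pair{h',\mathcal C^\flat_\xi a}=\pair{h',S_{f,\alpha}h}. \]
The second formula is proved in the same way, assuming $\alpha=1$. Here one uses that $f^\dagger$ is the matrix coefficient of $W^\dagger$ with vector $\xi$ and covector $x$, since $\pair{g\xi,x}=f(g^{-1})$.
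\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Lemma \ref{lem:B} gives \eqref{eq:transpose} for $\gamma\in\Weil K^I$, and continuity gives it in general. Suppose that $\mathfrak H_{\zeta^{-1},\sigma'}$ and $\mathfrak H_{\zeta,\sigma}$ are not orthogonal. Then the eigenvalues in \eqref{eq:transpose} agree, so
\[ f^\dagger(\sigma'(\gamma^{-1}))=f(\sigma(\gamma))=f^\dagger(\Lt\circ\sigma(\gamma^{-1})). \]
Hence $\sigma'=\Lt\circ\sigma$ by Proposition \ref{prop:pseudo}. The last assertion follows because the pairing is perfect on the cusp forms of each level.
\end{proof}

\section{Excursion operators and the Bernstein center}\label{sec:locality}

We fix a global model and write $I=\{1,\dots,r\}$. Our aim is to bound the support of the form \eqref{eq:B} for suitable $\alpha,\beta\in\Weil F^I$, uniformly in the level away from $v$.

\subsection{Nearby cycles along Frobenius translates of the diagonal}
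Let $t\in K$ be a uniformizer at $v$. Let $D$ be the strict henselization of $X$ at $v$, with geometric generic point $\overline\eta$. Let $B$ be the strict henselization of $X^I$ at $(v,\dots,v)$, with coordinates $t_1,\dots,t_r$. For $n\in\Z_{\ge0}^I$, consider the $\overline k$-morphism
\[ c_n=\Bigl(\prod_i\Frob_i^{n_i}\Bigr)\circ\Delta:D\to B,\qquad c_n^*t_i=t^{q^{n_i}}. \]

Let $V$ be the valuation ring of rank $r$ of $L=\overline k(\!(t_1)\!)\cdots(\!(t_r)\!)$. It is strictly henselian with residue field $\overline k$, and it dominates $\sO(B)$. By a \emph{chart} we mean a pair $(Q,Q^\circ)$ obtained as follows. Take a proper birational morphism $B'\to B$ with $B'$ normal and integral. Let $Q$ be the strict henselization of $B'$ at the center of $V$, and let $Q^\circ\subset Q$ be a nonempty open subset.

\begin{lemma}\label{lem:paths}
For each chart there is an integer $M$ with the following properties. Call $n\in\Z_{\ge0}^I$ \emph{skew} if $n_{i+1}-n_i\ge M$ for all $i<r$.
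\begin{enumerate}
\item[(i)] If $n$ is skew, then $c_n$ lifts to a local morphism $D\to Q$, which sends $\overline\eta$ to a point $s_n$ of $Q^\circ$.
\item[(ii)] Let $\alpha,\beta\in\Weil F^I$ have skew degrees. There is a geometric point, generic in both $Y$ and $Q$, with specializations to $y_\alpha,y_\beta$ in $Y$ and to $s_{\deg\alpha},s_{\deg\beta}$ in $Q$ which induce the same specializations in $X^I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $0\ne b\in\overline k[\![t_1,\dots,t_r]\!]$ have leading monomial $\prod t_i^{e_i}$ for $V$. Suppose that $q^{n_j}>\sum_{i<j}e_iq^{n_i}$ for all $j$. Then $c_n^*b$ is nonzero, of order $\sum e_iq^{n_i}$. Consequently, a given rational function in the maximal ideal of $V$ has positive order along $c_n$ once the gaps are large.

The center of $V$ has an affine neighborhood in $B'$ with ring $\sO(B)[b_1,\dots,b_m]$, where the $b_j$ lie in the maximal ideal of $V$. The domain $\sO(Q)$ is algebraic over $\sO(B)$. So there is a nonzero $b_0\in\sO(B)$ such that all $b_j$ lie in $\sO(B)[b_0^{-1}]$, and $Q^\circ$ contains the locus $b_0\ne0$. Apply the first paragraph to $b_0,\dots,b_m$. Then $c_n$ lifts to $B'$ and passes through the center of $V$. It lifts to $Q$ because $D$ is strictly local.

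(ii) Put $P=Y\times_{D^I}Q$, where $D^I$ is the product over $\overline k$. The $\alpha_i$ preserve the chosen place of $\overline K$. Hence $y_\alpha$ and $s_{\deg\alpha}$ have the same image in $D^I$, and they define a point of $P$. The same holds for $\beta$. It suffices to show that $P$ is integral and dominates $Q$, for we can then use its generic point. That point is generic in $Y$ too, since only one point of $Y$ lies over the generic point of $X^I$.

The scheme $P$ is flat over $Q$, and $\sO(Q)$ embeds in $L$. So it is enough to check that $\sO(Y)\otimes_{\sO(D^I)}L$ is a field. Let $E\subset\overline K$ be a finite extension of the fraction field of $D$, with completion $\overline k(\!(s)\!)$. Then
\[ E^{\otimes I}\otimes_{\sO(D^I)}L=\overline k(\!(s_1)\!)\cdots(\!(s_r)\!), \]
as one sees one variable at a time. Now take the union over $E$.
\end{proof}

Fix a chart. Let $\cU$ be a $B$-scheme of finite type with closed fiber $\cU_0$, and let $\cF$ be a constructible complex on $\cU$. For a geometric point $s$ of $Q$, with strict henselization $Q_{(s)}$, put
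\[ \Psi_s\cF=i^*j_{s*}j_s^*\cF,\qquad \cU_0\xrightarrow{\ i\ }\cU_Q\xleftarrow{\ j_s\ }\cU_{Q_{(s)}}. \]
We form this on the pro-\'etale site \cite{BS15}. It can be computed from any lattice $\cF^+$ in $\cF$: apply $\Psi_s$ to the $\cF^+/\ell^m$, take the derived limit, and invert $\ell$. Indeed $j_{s*}$ and $i^*$ commute with these operations; see \cite[Lemma 5.4.3 and Corollary 6.1.5]{BS15}.

We say that the chart \emph{controls} $\cF$ if the following hold.
\begin{enumerate}
\item[(N1)] For each specialization $s'\to s$ in $Q^\circ$, the map $\Psi_s\cF\to\Psi_{s'}\cF$ is an isomorphism.
\item[(N2)] For each local $\overline k$-morphism $D\to Q$ sending $\overline\eta$ to $s$, the map from $\Psi_s\cF$ to the usual nearby cycles of $\cF|_{\cU_D}$ is an isomorphism.
\end{enumerate}
These conditions are \'etale local on $\cU$.

\begin{lemma}\label{lem:Orgogozo}
Every pair $(\cU,\cF)$ is controlled by some chart.
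\end{lemma}
\begin{proof}
Apply \cite[Th\'eor\`emes 2.1 and 8.1]{Or06} to $\cF^+/\ell$. After a modification of $B$, which we may normalize, its nearby cycles commute with every base change and are constructible. The first property gives (N2). The second gives (N1), with $Q^\circ$ an open stratum. Both conditions pass to $\cF^+/\ell^m$ by d\'evissage, and then to $\cF$.
\end{proof}

Let $Z\subset\cU$ be closed and proper over $B$. A class in $\HH^0_c(\cU_s,\cF)$ is \emph{supported on $Z$} if it comes from $\HH^0_{Z_s}(\cU_s,\cF)$.

\begin{lemma}\label{lem:transport}
Suppose that $\cU$ is separated and that the chart controls $\cF$. Let $n$ and $n'$ be skew. Let $\spe$ and $\spe'$ be specializations from one geometric generic point of $Q$ to $s_n$ and $s_{n'}$. If $a\in\HH_c^0(\cU_{s_n},\cF)$ is supported on $Z$, then $\spe^*a=\spe'^*a'$ for some $a'\in\HH_c^0(\cU_{s_{n'}},\cF)$.
\end{lemma}
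\begin{proof}
Choose a compactification $\kappa:\cU\hookrightarrow\overline\cU$ over $B$. Proper base change over $Q$ and over $Q_{(s)}$ gives maps
\[ \lambda_s:\HH_c^0(\cU_0,\Psi_s\cF)\to\HH^0(\overline\cU_0,\Psi_s\kappa_!\cF)
=\HH^0(\overline\cU_{Q_{(s)}},\kappa_!\cF)=\HH_c^0(\cU_s,\cF). \]
They are compatible with specialization in $s$.

Write $\jmath:\cU_{\overline\eta}\to\cU_D$ for the map attached to $c_n$. By (N2) we have maps
\[ \HH^0_{Z_{\overline\eta}}(\cU_{\overline\eta},\cF)=\HH^0_{Z_D}(\cU_D,\jmath_*\cF)
\to\HH^0_{Z_0}(\cU_0,\Psi_{s_n}\cF)\to\HH^0_c(\cU_0,\Psi_{s_n}\cF). \]
The subset $Z$ is closed in $\overline\cU$, so the groups with supports can also be computed on $\overline\cU$. It follows that the composite of these maps with $\lambda_{s_n}$ is the map forgetting supports. Thus $a=\lambda_{s_n}(b)$ for some $b$.

By (N1), there is a class $b'\in\HH_c^0(\cU_0,\Psi_{s_{n'}}\cF)$ with the same image as $b$ at the generic point. Take $a'=\lambda_{s_{n'}}(b')$.
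\end{proof}

\subsection{Chtoucas isogenous to the trivial one}\label{sec:isogeny}
Fix $W$, and fix a deep principal congruence subgroup $J\subset G(F)$, of level $mv$. We let $N=mv+N^v$ vary, with $N^v$ prime to $v$ and containing a fixed large level $N_0^v$.

Since $G$ is parahoric, chtoucas with level $N^v$ make sense for paws in all of $B$. Their bounded parts are Deligne--Mumford stacks, of finite type over $\Bun_G\times B$. The preimage of a given quasi-compact open substack is a separated scheme for all large $N^v$; see \cite[\S3]{AH21}. The maps forgetting intermediate modifications are proper on bounded parts, because the Beilinson--Drinfeld Grassmannians of $G$ are ind-proper \cite{Ri16}. The group $G(\A^v)$ acts on the tower by finite \'etale correspondences over $B$.

Over the locus $t_1\cdots t_r\ne0$, forgetting the level at $v$ is finite \'etale. Let $\cF$ be the direct image of $\cF_{\zeta^{-1},W^\dagger}$ under this map, for the trivial partition, extended by zero over $B$. Let $\cX_{N^v}$ be the closure of its support. The same construction for $\cF_{\zeta,W}$ gives the same stack, by Proposition \ref{prop:Verdier}. We use these direct images to regard cohomology classes of both sheaves as classes on $\cX_{N^v}$. In this subsection we do not divide by $\Xi$.

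Put $\breve F=\overline k(\!(t)\!)$, with ring of integers $\breve{\mathfrak o}$ and Frobenius $\tau$. For $g\in G(\breve F)$, reglue the trivial torsor on $X_{\overline k}$ by $g$ at $v$. Keep the trivial Frobenius structure and level structure away from $v$. This gives a chtouca $e(g)$ over the closed point of $B$, at every level $N^v$. If $e(g)\in\cX_{N^v}$, then $g^{-1}\tau(g)$ lies in a bounded set depending only on $W$.

The stack $\cX_{N^v}$ is usually not of finite type. The next lemma compensates for this. It is a case of a finiteness theorem of Rapoport--Zink; see \cite[Proposition 2.17]{RZ96} for the lattice argument and \cite{HV20} for general results.

\begin{lemma}\label{lem:bounded}
For each bounded $\Sigma\subset G(\breve F)$, there is a bounded $\Sigma'\subset G(\breve F)$ such that $g^{-1}\tau(g)\in\Sigma$ implies $g\in G(K)\Sigma'$.
\end{lemma}
\begin{proof}
Since $G(K)$ is dense in $G(F)$, it suffices to prove this with $G(F)$ in place of $G(K)$. Embed $G$ in $\GL_d$ over $F$, and put $\Lambda=g\breve{\mathfrak o}^d$. Then $\tau\Lambda\subset t^{-c}\Lambda$, with $c\ge0$ depending only on $\Sigma$.

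The sum $\Lambda'=\sum_{i\ge0}\tau^i\Lambda$ is a $\tau$-stable lattice. The images of its partial sums in $\Lambda'/t\Lambda'$ increase strictly until they fill this $d$-dimensional space. By Nakayama's lemma,
\[ \Lambda\subset\Lambda'=\sum_{i<d}\tau^i\Lambda\subset t^{-cd}\Lambda. \]
Write $\Lambda'=h\breve{\mathfrak o}^d$ with $h\in\GL_d(F)$. Then $h^{-1}g$ is bounded in terms of $\Sigma$.

The elements $h^{-1}$ and $h^{-1}g$ have the same image in the affine variety $\GL_d/G$. So this image lies in a fixed compact subset of $(\GL_d/G)(F)$. By smoothness, the map $\GL_d(F)\to(\GL_d/G)(F)$ is open. Its image is closed, because all orbits are open. Hence $h^{-1}=h_0g_0$, with $g_0\in G(F)$ and $h_0$ in a fixed compact set. Then $g_0g=h_0^{-1}h^{-1}g$ is bounded.
\end{proof}

\begin{lemma}\label{lem:control}
There is one chart such that, for all $N^v$, every point of $\cX_{N^v}$ of the form $e(g)$ has an \'etale neighborhood on which the chart controls $\cF$.
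\end{lemma}
\begin{proof}
By Lemma \ref{lem:bounded}, we can write $g=\delta g'$ with $\delta\in G(K)$ and $g'$ in a fixed bounded set $\Sigma'$. Multiplication by $\delta$ identifies $e(g)$ with a translate of $e(g')$ under $G(\A^v)$.

The points $e(g')\in\cX_{N_0^v}$ with $g'\in\Sigma'$ lie in one quasi-compact open substack. Apply Lemma \ref{lem:Orgogozo} to an \'etale atlas of that substack. By (C3), changes of level and translations by $G(\A^v)$ preserve $\cF$ \'etale locally. So the resulting chart works at all the points $e(g)$ and at all levels.
\end{proof}

A \emph{$v$-isogeny} between two chtoucas over the closed point of $B$ is an isomorphism over $(X\smallsetminus v)_{\overline k}$ which respects the Frobenius and level structures. Its \emph{size} is its relative position at $v$, a double coset of $G(\breve{\mathfrak o})$ in $G(\breve F)$. We view $y\in\Bun_{G,N}(k)$ as a chtouca with trivial modification, forgetting its level at $v$.

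\begin{lemma}\label{lem:support}
For $n\in\Z_{\ge0}^I$ and $y\in\Bun_{G,N}(k)$, there is a closed subset $Z_n(y)\subset\cX_{N^v}$, proper over $B$, with the following properties.
\begin{enumerate}
\item[(i)] If $\deg\alpha=n$, and $h$ and $h'$ are supported at $y$, then $\alpha\,\mathcal C_x^\sharp h$ and $\alpha\,\mathcal C_\xi^\sharp h'$ are supported on $Z_n(y)$.
\item[(ii)] Each $\overline k$-point of the closed fiber of $Z_n(y)$ admits a $v$-isogeny to $y$, of size bounded in terms of $n$ and $W$ only.
\item[(iii)] Lowering $N^v$ maps $Z_n(y)$ into the corresponding subset at the lower level.
\end{enumerate}
\end{lemma}
\begin{proof}
Creation factors through the sheaf attached to the $H$-invariants. That sheaf is a direct image from the chtoucas with trivial modification. So we can take $Z_0(y)=(\{y\}\times\Delta(D))\cap\cX_{N^v}$.

To increase $n_i$ by one, use the diagram
\[ \cX_{N^v}\xleftarrow{\ p_1\ }\cX_{N^v}^{(\{i\},I\smallsetminus\{i\})}
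\xrightarrow{\ \Frob_i\ }\cX_{N^v}^{(I\smallsetminus\{i\},\{i\})}\xrightarrow{\ p_2\ }\cX_{N^v}. \]
The middle terms are the closures of the supports of the iterated sheaves. The maps $p_1$ and $p_2$ are proper, and $\Frob_i$ is a universal homeomorphism. Therefore a class supported on $Z$ is transported to a class supported on $p_2\Frob_i(p_1^{-1}Z)$, which is again proper over $B$.

A point of the second stack is a chain $\mathcal P_0\dashrightarrow\mathcal P_1\dashrightarrow{}^\tau\mathcal P_0$. Its images under $p_1$ and $p_2\Frob_i$ have underlying torsors $\mathcal P_0$ and $\mathcal P_1$. Over the closed point of $B$, the first arrow of the chain is a $v$-isogeny between these images, of size bounded in terms of $W$. Induction gives (i) and (ii). Property (iii) is clear from the construction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:center}}\label{sec:end}

\begin{proof}
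Write $f(g)=\pair{\xi,gx}$, and fix $J$ as in \S\ref{sec:isogeny}. Take the chart of Lemma \ref{lem:control}. Choose $\beta\in\Weil F^I$ so that both $\beta$ and $\alpha=\beta\gamma$ have skew degrees. Put $n=\deg\beta$ and $n'=\deg\alpha$. The choice of $\beta$ can be made in terms of $\deg\gamma$. Define $\mathfrak B$ by \eqref{eq:B}, using the specializations of Lemma \ref{lem:paths}(ii). None of these choices depends on $N^v$.

\emph{Step 1: a compact set.} Let $\mathbf 1\in\Bun_{G,N}(k)$ be the trivial torsor with its trivial level structure. Suppose that $Z_n(\mathbf 1)$ meets $Z_{n'}(y)$. Both are proper over the local scheme $B$, so they meet in the closed fiber. By Lemma \ref{lem:support}(ii), there is then a $v$-isogeny of bounded size from $\mathbf 1$ to $y$. It commutes with Frobenius, so it is defined over $k$.

Thus $y$ is the class of an element of a compact set $C\subset G(F)\subset G(\A)$. This set depends only on $n$, $n'$ and $W$. We may assume that $CJ=C$.

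\emph{Step 2: vanishing.} Take $N^v$ so large that $Z_n(\mathbf 1)$ has an open neighborhood which is a separated scheme of finite type over $B$. This is possible by Lemma \ref{lem:support}(iii). Let $h'$ and $h$ have level $N$, with $h'$ supported at $\mathbf 1$. We claim that
\begin{equation}\label{eq:vanishing}
\mathfrak B(h',h)=0\quad\text{if $h$ vanishes above $C$.}
\end{equation}

The lattice $\Xi$ permutes the connected components of the stack of chtoucas freely. So the pairing on the quotient is a sum of pairings before the quotient. We may therefore work on $\cX_{N^v}$, with $h$ supported at one point $y$ which does not come from $C$.

By Step 1, $Z_n(\mathbf 1)$ and $Z_{n'}(y)$ are disjoint. The closed points of $Z_n(\mathbf 1)$ have the form $e(g)$, by Lemma \ref{lem:support}(ii). Lemma \ref{lem:control} therefore gives an open neighborhood $\cU$ of $Z_n(\mathbf 1)$ on which the chart controls $\cF$. We take $\cU$ to be a separated scheme of finite type, disjoint from $Z_{n'}(y)$.

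The class $\beta\,\mathcal C_\xi^\sharp h'$ is supported on $Z_n(\mathbf 1)$, so Lemma \ref{lem:transport} applies. It gives a class $a'$ coming from $\HH_c^0(\cU_{s_{n'}},\cF)$ with
\[ \spe_\beta^*(\beta\,\mathcal C^\sharp_\xi h')=\spe_\alpha^*a'. \]
Hence $\mathfrak B(h',h)=\pair{a',\alpha\,\mathcal C_x^\sharp h}$, computed in the fiber over $s_{n'}$. The second class is supported on $Z_{n'}(y)$, and the first restricts to zero there. Their cup product vanishes, which proves \eqref{eq:vanishing}.

\emph{Step 3: convolution.} For $h\in\cA_\zeta^J$, let $Th$ be the $J$-invariant smooth genuine function such that
\[ \mathfrak B(h',h)=\pair{h',Th}\quad\text{for all }h'\in\cA_{\zeta^{-1}}^J. \]
Since $\mathfrak B$ is invariant, $T$ commutes with translation by the cover $\tG^v$ of $G(\A^v)$.

By \eqref{eq:vanishing}, the linear form $h\mapsto(Th)(1)$ depends only on the values of $h$ above the finite set $C/J$. So there is a right $J$-invariant, $\zeta^{-1}$-genuine measure $z$, supported above $C$, with $(Th)(1)=(zh)(1)$ for all $h$.

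By equivariance, $Th$ and $zh$ agree on $G(K)\tG^v$. This subset is dense in $\tG_\A$ by Definition \ref{def:model}(ii), and both functions are locally constant. Hence $Th=zh$. As $Th$ is $J$-invariant, we may replace $z$ by $z_J=e_Jz\in\mathscr H_\zeta(J)$, which is supported above $JC$.

\emph{Step 4: centrality.} By Lemma \ref{lem:B}, $z_J$ acts on $(\cA_\zeta^\cusp)^J$ as $S_{f,\gamma}$. This operator commutes with $\mathscr H_\zeta(J)$, which acts faithfully by Lemma \ref{lem:Poincare}. So $z_J$ is central and independent of the choices. For the same reason, $z_{J'}e_J=z_J$ when $J'\subset J$. The $z_J$ therefore define a unique element $z_{f,\gamma}\in\mathfrak Z_\zeta$. The assertion on supports holds because $C$ depends only on $W$, $J$ and $\deg\gamma$.
\end{proof}

\end{document}
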